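\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\renewcommand{\setminus}{{\smallsetminus}}
\newcommand{\bdy}{{\partial}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Tubed spheres and slopes of adequate knots]{Tubed spheres and slopes \\ of adequate knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futer, Kalfagianni, and Purcell proved that the degrees of the colored
Jones polynomials of an adequate knot detect two of its boundary
slopes. We give a short, self-contained proof of their theorem. In
place of the state surface, it uses a two-sided surface made of
spheres and tubes, which is shown to be essential by looking at
outermost disks.
\end{abstract}

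\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a knot in $S^3$, with exterior $M_K$, meridian $\mu$, and
preferred longitude $\lambda$. A properly embedded orientable surface
in $M_K$ is \emph{essential} if it is incompressible,
$\bdy$--incompressible, and has no $\bdy$--parallel component. When
such a surface has boundary curves in the class $p\mu + q\lambda$, the
fraction $p/q$ is a \emph{boundary slope} of $K$.

Write $J_K(n,q)$ for the $n$--th colored Jones polynomial, normalized
to equal $1$ on the unknot and indexed so that $J_K(2,q)$ is the Jones
polynomial. Its highest and lowest degrees in $q$ are denoted $j(n)$
and $j^*(n)$. The slope conjecture of Garoufalidis \cite{garoufalidis}
predicts that all cluster points (subsequential limits) of the sequences
$$js_K = \big\{ 4\,n^{-2} j(n) \big\}_{n>0} \qquad \mbox{and} \qquad
js^*_K = \big\{ 4\, n^{-2} j^*(n) \big\}_{n>0}$$
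are boundary slopes of $K$.

The purpose of this note is to simplify the proof of the following
theorem of Futer, Kalfagianni, and Purcell \cite{fkp:slopes}. Adequacy
is defined in Section \ref{sec:surfaces}.

\begin{theorem}\label{thm:main}
Let $D$ be a diagram of a knot $K$, with $c_+$ positive and $c_-$
negative crossings.
\begin{itemize}
\item[(a)] If $D$ is $A$--adequate, then $4\,n^{-2} j^*(n)$ converges
to $-2c_-$, which is a boundary slope of $K$.
\item[(b)] If $D$ is $B$--adequate, then $4\,n^{-2} j(n)$ converges to
$2c_+$, which is a boundary slope of $K$.
\end{itemize}
Consequently, for a non-trivial adequate knot, $js_K \cup js^*_K$ has
exactly two cluster points, and both are integer boundary slopes.
\end{theorem}

The difficulty lies in producing an essential surface. The proof in
\cite{fkp:slopes} uses the all--$A$ state surface $S_A$, and quotes
the fact that it is essential. We know of two routes to that fact.
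Ozawa \cite{ozawa} starts from the classical case of alternating
diagrams, and extends Gabai's theorem on Murasugi sums to one-sided
surfaces by an induction through the whole tree of subdisks of a
compressing disk; see \cite{kindred} for a recent survey. Futer,
Kalfagianni, and Purcell \cite{fkp:guts} construct an ideal polyhedral
decomposition of the complement of $S_A$, and apply normal surface
theory.

We avoid both Murasugi sums and the polyhedral decomposition by
changing the surface. Where $S_A$ has a disk for each state circle and
a band for each crossing, our surface has a sphere and a tube. The
ends of the tubes are disks that meet $K$ only twice, and cutting
along them separates the alternating parts of the diagram from one
another. The argument has four steps:
\begin{enumerate}
\item Place $K$ on a closed surface $F$ made of spheres and tubes.
\item Show that $\Sigma = F \cap M_K$ has slope $-2c_-$ (Lemma
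\ref{lemma:slope}).
\item Show that $\Sigma$ is essential if $D$ is $A$--adequate (Theorem
\ref{thm:essential}).
\item Show that $4\,n^{-2} j^*(n) \to -2c_-$ if $D$ is $A$--adequate
(Lemma \ref{lemma:degree}).
\end{enumerate}
The simplification is in step (3), which assumes no earlier result on
essential surfaces, not even the alternating case. We do not reprove
that $S_A$ itself is essential, since Theorem \ref{thm:main} does not
need this. Steps (2) and (4) are standard computations, parallel to
those in \cite{fkp:slopes}, and are also given in full.

The surface $\Sigma$ has antecedents. Ozawa remarks in \cite{ozawa}
that capping the state circles on both sides of the projection sphere
gives a branched surface like those of Hatcher and Thurston
\cite{hatcher-thurston}; our surface uses each of those caps once. For
Seifert surfaces, the idea of comparing a Murasugi sum with the
surface that uses the other half of the summing sphere is familiar
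from work of Gabai \cite{gabai:sum} and Kakimizu \cite{kakimizu}.

\section{State circles and tubed surfaces}\label{sec:surfaces}

Let $D$ be a diagram of $K$ on the equatorial sphere $S^2 \subset
S^3$. Each crossing has an $A$--resolution and a $B$--resolution. We
follow the usual convention, in which the $A$--resolution respects an
orientation of $K$ exactly when the crossing is positive. Taking the
$A$--resolution everywhere leaves disjoint \emph{state circles} in
$S^2$. At each former crossing, draw a \emph{segment} joining the two
arcs of the resolution. The union $H$ of the state circles and
segments is connected, because $D$ is.

\begin{define}[\cite{lick-thistle}]
The diagram $D$ is \emph{$A$--adequate} if every segment joins two
different state circles. It is \emph{$B$--adequate} if its mirror
image is $A$--adequate. A knot is \emph{adequate} if it has a diagram
with both properties.
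\end{define}

After an isotopy of $S^2$, the state circles are round. Each is then
the equator of a round sphere orthogonal to $S^2$, and these spheres
are disjoint. Thicken each segment to a thin solid tube, which meets
the spheres only in its two \emph{end disks}. Remove the end disks
from the spheres, and attach the annular walls of the tubes. The
result is a closed connected surface $F \subset S^3$, necessarily
orientable.

To draw $K$ on $F$, follow the equators outside the end disks. Along
each tube, join the four loose ends by two arcs that stay
diametrically opposite while making a half turn. One arc passes above
$S^2$ and the other below, so they project to a crossing, and we
choose the direction of turning that restores the crossing of $D$.
Since every crossing was resolved in the same way, \emph{all these
half turns have the same handedness}. The surface
$$\Sigma = F \cap M_K$$
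is obtained from $F$ by deleting an open annulus around $K$.

\begin{theorem}\label{thm:essential}
If $D$ is $A$--adequate, then $\Sigma$ is essential in $M_K$.
\end{theorem}

We prove this in Section \ref{sec:disks}. The slope of $\Sigma$ is
found by a local count, as for state surfaces \cite{curtis-taylor,
fkp:slopes}.

\begin{lemma}\label{lemma:slope}
Both boundary curves of $\Sigma$ have slope $-2c_-$.
\end{lemma}

\begin{proof}
The slope is the framing that $F$ induces on $K$. This equals
$lk(K,K')$, where $K'$ is the push-off of $K$ normal to $F$. Away from
the tubes, $K'$ runs beside $K$ in $S^2$ without crossing it. Along a
tube, the two strands of $K$ and their two push-offs lie side by side
in a ribbon that makes a half turn. In a generic projection, each pair
of these four strands crosses once.

The two strands of $K$ traverse the tube in opposite directions
exactly when the $A$--resolution respects the orientation, that is,
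when the sign $\varepsilon$ of the crossing is $+1$. So in a half turn
of this handedness, strands with opposite directions cross positively,
and strands with the same direction cross negatively. Each strand of
$K$ therefore crosses its own push-off with sign $-1$, and the other
push-off with sign $\varepsilon$. Summing over the crossings of $D$
gives $lk(K,K') = \frac12 \sum (2\varepsilon - 2) = -2c_-$.
\end{proof}

\section{Outermost disks}\label{sec:disks}

In this section, a \emph{pair} $(V,L)$ consists of a compact
orientable $3$--manifold $V$, possibly disconnected, and a closed
$1$--manifold $L \subset \bdy V$. Boundaries of properly embedded
disks are always taken transverse to $L$.

\begin{define}
A properly embedded disk $E \subset V$ is \emph{bad} if $\bdy E$ meets
$L$ exactly once, or if $\bdy E$ misses $L$ and does not bound a disk
in $\bdy V \setminus L$. The pair is \emph{good} if it has no bad disk.
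\end{define}

For instance, a ball with a single curve on its boundary is good. The
definition is a weak form of Johannson's condition on boundary
patterns; compare \cite{johannson, lackenby}. We will use the usual
outermost disk argument twice, in the following form.

\begin{lemma}\label{lemma:outermost}
Let $P$ be a union of disjoint properly embedded disks in $V$. If
$(V,L)$ is not good, then one of the following holds.
\begin{itemize}
\item[(i)] Some bad disk $E$ is disjoint from $P$.
\item[(ii)] There is a disk $E_0 \subset V$ bounded by two arcs
$\alpha = E_0 \cap P$ and $\beta = E_0 \cap \bdy V$, such that $\beta$
misses $L$ and does not cut off a bigon.
\end{itemize}
Here a \emph{bigon} is a disk in $\bdy V \setminus L$, with interior
disjoint from $\bdy P$, bounded by $\beta$ and an arc of $\bdy P$.
\end{lemma}

\begin{proof}
Among bad disks in general position, choose $E$ to minimize $|\bdy E
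\cap \bdy P|$. Surgery along innermost disks of $P$ removes the
circles of $E \cap P$ without changing $\bdy E$. If arcs remain, they
cut off at least two outermost disks from $E$, and one of these, $E_0$,
misses $L$. If its arc $\beta$ cut off a bigon, an isotopy across the
bigon would reduce $|\bdy E \cap \bdy P|$.
\end{proof}

Following Gabai \cite{gabai:fibred}, call a properly embedded disk a
\emph{product disk} if its boundary meets $L$ exactly twice. To
\emph{cut} $(V,L)$ along such a disk, cut $V$ along it, and join the
two loose ends of $L$ by an arc in each of the two copies of the disk.

\begin{lemma}\label{lemma:product}
Suppose that cutting $(V,L)$ along a union $P$ of disjoint product
disks gives a good pair $(V',L')$. Then $(V,L)$ is good.
\end{lemma}

\begin{proof}
We rule out both cases of Lemma \ref{lemma:outermost}. In case (i),
$E$ lies in $V'$ and is not bad there, so $\bdy E$ bounds a disk
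$\Delta \subset \bdy V' \setminus L'$. Each copy of a disk of $P$ is
connected, misses $\bdy \Delta$, and meets $L'$, so it lies outside
$\Delta$. Thus $\Delta \subset \bdy V \setminus L$, and $E$ was not bad.

In case (ii), $E_0$ is properly embedded in $V'$, with $\alpha$ in a
copy $P'$ of a disk of $P$. Draw the arc $L' \cap P'$ so that it
crosses $\alpha$ at most once. Since $E_0$ is not bad, $\bdy E_0$
misses $L'$ and bounds a disk $\Delta \subset \bdy V' \setminus L'$.
As before, $\Delta$ misses the other copies of disks of $P$. It meets
$P'$ in one of the two subdisks cut off by $\alpha$. Removing that
subdisk from $\Delta$ leaves a bigon, a contradiction.
\end{proof}

Next, let $\Gamma \subset S^2$ be a connected graph. Thicken it,
symmetrically about $S^2$, to a union of a ball for each vertex and a
solid tube for each edge. Let $V_\Gamma$ be the closure of the
complement. Define $L_\Gamma \subset \bdy V_\Gamma$ by the rule of
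Section \ref{sec:surfaces}: follow the equators of the balls, and make
a half turn of the same handedness along every tube.

The next lemma is a form of the classical theorem on checkerboard
surfaces of alternating links \cite{aumann, menasco-thistle}. The use
of an outermost disk to prove it is also well known; compare
\cite[Proposition 3.7]{kindred}.

\begin{lemma}\label{lemma:graph}
If no edge of $\Gamma$ is a loop, then $(V_\Gamma, L_\Gamma)$ is good.
\end{lemma}

\begin{proof}
We induct on the number of edges. If there are none, the pair is a
ball with one curve. Otherwise, call a sector between consecutive
edges at a vertex a \emph{corner}.

Suppose that two corners at a vertex $x$ lie in the same face. Then a
simple closed curve in $S^2$ runs through these corners and meets
$\Gamma$ only at $x$. It divides $\Gamma$ into connected graphs
$\Gamma_1$ and $\Gamma_2$, each with fewer edges. A sphere with this
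curve as its equator slices the ball at $x$ in two, and meets
$V_\Gamma$ in a product disk. Cutting along this disk gives the pairs
of $\Gamma_1$ and $\Gamma_2$, so Lemma \ref{lemma:product} and
induction apply.

We may therefore assume that the corners at each vertex lie in
distinct faces. Let $P = S^2 \cap V_\Gamma$. As $\Gamma$ is connected,
$P$ consists of one disk in each face. Because the half turns have the
same handedness, the equatorial arc of $L_\Gamma$ in each corner
continues above $S^2$ at one end and below $S^2$ at the other. Tilt
this arc so that it crosses $S^2$ once.

Now $\bdy P$ divides $\bdy V_\Gamma$ into upper and lower halves, each
a copy of a planar neighborhood of $\Gamma$. In each half, $L_\Gamma$
has one arc across each edge, and these arcs cut that half into
polygons, one for each vertex. The polygon of $x$ has one side on
$\bdy P$ for each corner at $x$, in the face containing that corner.
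By assumption, these sides lie on distinct disks of $P$.

We again rule out both cases of Lemma \ref{lemma:outermost}. In case
(ii), $\beta$ lies in one polygon. Its endpoints are joined by
$\alpha$, so they lie on the same disk of $P$, hence on the same side
of the polygon. Thus $\beta$ cuts off a bigon. In case (i), $\bdy E$
lies in one half of $\bdy V_\Gamma$. If it misses $L_\Gamma$, it
bounds a disk in a polygon. If it crosses $L_\Gamma$ once, then some
arc of $L_\Gamma$ has the same polygon on both sides, and the
corresponding edge is a loop. Each outcome is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:essential}]
Let $V$ be $S^3$ cut along $F$, and let $L \subset \bdy V$ consist of
the two copies of $K$. The end disks of the tubes are disjoint product
disks for $(V,L)$. Cutting along them leaves $S^3$ cut along all the
complete spheres and all the tube walls. In each copy of an end disk,
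take the new arc to be the missing arc of the equator. The resulting
pairs are of two kinds.
\begin{itemize}
\item Each solid tube is a ball with one curve.
\item Each region $R$ of $S^2$ complementary to the state circles
gives the pair $(V_\Gamma, L_\Gamma)$, where $\Gamma$ is obtained from
$H$ by collapsing every component of $S^2 \setminus R$ to a vertex.
Indeed, the spheres through the circles of $\bdy R$ bound disjoint
balls on the sides away from $R$, and these balls are joined by the
tubes around the segments in $R$.
\end{itemize}
Each such graph $\Gamma$ is connected because $H$ is, and has no loops
because $D$ is $A$--adequate. By Lemmas \ref{lemma:graph} and
\ref{lemma:product}, the pair $(V,L)$ is good.

Cutting $M_K$ along $\Sigma$ gives a copy of $V$, in which the two
annuli coming from $\bdy M_K$ form a regular neighborhood of $L$. A
compressing disk for $\Sigma$ would thus be bad. A $\bdy$--compressing
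disk meets one of these annuli in an arc, which can be arranged to
cross $L$ at most once. As the disk is not bad, its boundary misses
$L$ and bounds a disk in $\bdy V \setminus L$. Its arc on $\Sigma$ is
then parallel into $\bdy \Sigma$, a contradiction.

Finally, $\Sigma$ has no closed components, because $F$ is connected.
A $\bdy$--parallel component would therefore be an annulus, equal to
all of $\Sigma$, and would be $\bdy$--compressible.
\end{proof}

\section{Colored Jones polynomials}\label{sec:colored}

The degree computation goes back to Kauffman \cite{kauffman} and to
Lickorish and Thistlethwaite \cite{lick-thistle}. For the definitions,
see \cite{lickorish}.

Put $\delta = -A^2 - A^{-2}$. The Kauffman bracket of a link diagram
$D$ with $c$ crossings is
\begin{equation}\label{eq:bracket}
\langle D \rangle = \sum_\sigma A^{\,c - 2b(\sigma)} \, \delta^{|\sigma|}.
\end{equation}
Here $\sigma$ runs over all ways of resolving the crossings,
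$b(\sigma)$ counts the $B$--resolutions, and $|\sigma|$ counts the
resulting circles. The Chebyshev polynomials are given by $S_0 = 1$,
$S_1 = x$, and $S_{n+1} = xS_n - S_{n-1}$, so $S_n$ is monic of degree
$n$. For a diagram $D$ of $K$, let $D^m$ consist of $m$ parallel
copies of $D$, and obtain $\langle S_n(D) \rangle$ from $S_n(x)$ by
replacing each $x^m$ with $\langle D^m \rangle$. With $w = c_+ - c_-$,
we have
\begin{equation}\label{eq:jones}
J_K(n+1, A^{-4}) = \left( (-1)^n A^{n^2+2n} \right)^{-w}
\frac{\langle S_n(D) \rangle}{S_n(\delta)}.
\end{equation}

\begin{lemma}\label{lemma:degree}
If $D$ is an $A$--adequate diagram of $K$ with $v$ state circles, then
$$4\, j^*(n+1) = -2c_- \, n^2 + 2(w - v + 1)\, n.$$
\end{lemma}

\begin{proof}
Let $\deg$ denote the highest degree in $A$. The all--$A$ term of
\eqref{eq:bracket} has degree $c + 2v$. Any other $\sigma$ is reached
by changing $b(\sigma)$ resolutions, one at a time. The first change
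merges two circles, by adequacy, and each later change adds at most
one circle. Hence $|\sigma| \leq v + b(\sigma) - 2$, and the term of
$\sigma$ has degree at most $c + 2v - 4$. It follows that $\deg
\langle D \rangle = c + 2v$, for any $A$--adequate link diagram.

A crossing of $D$ gives $m^2$ crossings of $D^m$. Their
$A$--resolutions form $m$ parallel copies of each of the two original
arcs, and every new segment joins two neighbors among these $2m$ arcs.
Thus the state circles of $D^m$ are $m$ parallel copies of those of
$D$, and the $2m$ arcs lie on distinct circles. So $D^m$ is
$A$--adequate, and $\deg \langle D^m \rangle = cm^2 + 2vm$.

This quantity is strictly increasing in $m$, so $\deg \langle S_n(D)
\rangle = cn^2 + 2vn$. Since $\deg S_n(\delta) = 2n$, equation
\eqref{eq:jones} gives
$$-4\, j^*(n+1) = -w(n^2 + 2n) + cn^2 + 2vn - 2n.$$
The lemma follows, because $c - w = 2c_-$.
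\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $D$ is $A$--adequate. Lemma \ref{lemma:degree} gives
$4\,n^{-2} j^*(n) \to -2c_-$. By Theorem \ref{thm:essential} and Lemma
\ref{lemma:slope}, this limit is the slope of the essential surface
$\Sigma$. This proves (a).

Reflection exchanges $A$-- and $B$--adequacy, exchanges $c_+$ and
$c_-$, replaces $q$ by $q^{-1}$ in $J_K(n,q)$, and negates boundary
slopes. So (b) is (a) applied to the mirror image of $D$.

If $D$ is both $A$-- and $B$--adequate, the two sequences converge to
the integer boundary slopes $-2c_-$ and $2c_+$. These differ by twice
the number of crossings of $D$, which is positive when $K$ is
non-trivial.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
In a reduced alternating diagram, all the segments lie in one region
$R$, and $F$ bounds a thickening of a checkerboard surface. For the
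standard diagram of the left-handed trefoil, three spheres are joined
in a cycle by three tubes. Thus $F$ is an unknotted torus, and
$\Sigma$ is the cabling annulus, of slope $-2c_- = -6$. Here $v = 3$
and $w = -3$, so Lemma \ref{lemma:degree} gives $4\,j^*(n+1) = -6n^2 -
10n$. For $n = 1$, this agrees with the Jones polynomial $q^{-1} +
q^{-3} - q^{-4}$.
\end{example}

\begin{example}
Let the knot diagram $D$ be a closed positive braid. Its state circles
are concentric, and every segment joins two consecutive circles, so
$D$ is $A$--adequate. The knot divides each tube into two strips, each
joining the upper half of one sphere to the lower half of a
neighboring sphere. Hence $\Sigma$ consists of two Seifert surfaces,
each with its disks alternately above and below $S^2$. Their slope is
$-2c_- = 0$, and $j^*(n)$ is linear in $n$.
\end{example}

\begin{thebibliography}{99}

\bibitem{aumann}
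R.~J. Aumann, \emph{Asphericity of alternating knots}, Ann. of Math.
(2) \textbf{64} (1956), 374--392.

\bibitem{curtis-taylor}
C.~L. Curtis and S.~Taylor, \emph{The Jones polynomial and boundary
slopes of alternating knots}, arXiv:0910.4912.

\bibitem{fkp:slopes}
D.~Futer, E.~Kalfagianni, and J.~S. Purcell, \emph{Slopes and colored
Jones polynomials of adequate knots}, Proc. Amer. Math. Soc.
\textbf{139} (2011), 1889--1896.

\bibitem{fkp:guts}
D.~Futer, E.~Kalfagianni, and J.~S. Purcell, \emph{Guts of surfaces
and the colored Jones polynomial}, Lecture Notes in Math., vol. 2069,
Springer, 2013.

\bibitem{gabai:sum}
D.~Gabai, \emph{The Murasugi sum is a natural geometric operation.
II}, Contemp. Math. \textbf{44} (1985), 93--100.

\bibitem{gabai:fibred}
D.~Gabai, \emph{Detecting fibred links in $S^3$}, Comment. Math. Helv.
\textbf{61} (1986), 519--555.

\bibitem{garoufalidis}
S.~Garoufalidis, \emph{The Jones slopes of a knot}, Quantum Topol.
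\textbf{2} (2011), 43--69.

\bibitem{hatcher-thurston}
A.~Hatcher and W.~Thurston, \emph{Incompressible surfaces in
$2$--bridge knot complements}, Invent. Math. \textbf{79} (1985),
225--246.

\bibitem{johannson}
K.~Johannson, \emph{Homotopy equivalences of $3$--manifolds with
boundaries}, Lecture Notes in Math., vol. 761, Springer, 1979.

\bibitem{kakimizu}
O.~Kakimizu, \emph{Classification of the incompressible spanning
surfaces for prime knots of $10$ or less crossings}, Hiroshima Math.
J. \textbf{35} (2005), 47--92.

\bibitem{kauffman}
L.~H. Kauffman, \emph{State models and the Jones polynomial}, Topology
\textbf{26} (1987), 395--407.

\bibitem{kindred}
T.~Kindred, \emph{How natural of a geometric operation is Murasugi
sum?}, arXiv:2609.13093.

\bibitem{lackenby}
M.~Lackenby, \emph{Incompressible surfaces, hierarchies and unknot
recognition}, arXiv:2607.23350.

\bibitem{lickorish}
W.~B.~R. Lickorish, \emph{An introduction to knot theory}, Graduate
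Texts in Math., vol. 175, Springer, 1997.

\bibitem{lick-thistle}
W.~B.~R. Lickorish and M.~B. Thistlethwaite, \emph{Some links with
non-trivial polynomials and their crossing-numbers}, Comment. Math.
Helv. \textbf{63} (1988), 527--539.

\bibitem{menasco-thistle}
W.~Menasco and M.~Thistlethwaite, \emph{The classification of
alternating links}, Ann. of Math. (2) \textbf{138} (1993), 113--171.

\bibitem{ozawa}
M.~Ozawa, \emph{Essential state surfaces for knots and links}, J.
Aust. Math. Soc. \textbf{91} (2011), 391--404.

\end{thebibliography}

\end{document}
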